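\documentclass[aps,prd,amsmath,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\bLambda}{\bm{\Lambda}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\chimax}{\chi_{\mathrm{max}}}

\begin{document}

\title{Training surrogate models for precessing binary black hole inspirals
with fewer simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical relativity surrogates are limited by the number of long simulations
available to train them. The precessing models NRSur7dq4 and NRSur7dq4v2 are
fitted over seven parameters one node at a time, so that a simulation
contributes a single point to each fit. We present a fitting method for the
inspiral that needs provably fewer simulations. It uses the fact that, in the
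coorbital frame, the spins pass through every azimuth once per orbit. Let
$\eps$ bound the rate of precession and inspiral per radian of orbital phase,
and let $L$ be the logarithm of the inverse fit error. Assuming analytic
dependence on the parameters and constant spin magnitudes, we show that of
order $L^6+\eps L^7$ simulations suffice, and that no method can guarantee the
same accuracy with fewer. Single-node fits require of order $L^7$. We also give
an interpolation formula that turns one simulation into training data at all
spin azimuths, with an error exponentially small in $1/\eps$. In the adiabatic
limit, polynomials of total degree eight are then determined by 1001
simulations instead of 6435, or 3235 if reflection symmetry is imposed. The
results are analytical; we do not train a model.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Binary black hole (BBH) mergers are now observed in large numbers, and the
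loudest gravitational wave signals place severe demands on waveform models.
The most accurate predictions come from numerical relativity (NR), where a
single simulation can take weeks. Surrogate models interpolate a catalog of
such simulations and can be evaluated in milliseconds. Their accuracy and range
depend on how much can be learned from a catalog of affordable size.

This question is most pressing when the spins are tilted and the orbit
precesses~\cite{Apostolatos}. A quasicircular binary then has seven intrinsic
parameters. Building on Ref.~\cite{Blackman7d}, Varma \emph{et
al.}~\cite{Varma} used 1528 simulations of about 20 orbits to construct
NRSur7dq4, which covers mass ratios $q\leq4$ and spin magnitudes up to $0.8$.
Its successor NRSur7dq4v2~\cite{v2} improves the ringdown and the subdominant
modes, using 1533 simulations over the same range. A neural network emulator of
NRSur7dq4 has reduced the evaluation cost~\cite{Purrer}. In NRSur7dq4 and
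NRSur7dq4v2, each parametric fit belongs to one time node and sees only the
values that the simulations take at that node.

There have been earlier attempts to avoid sampling the azimuth of the in-plane
spins. Reference~\cite{Blackman4d} replaced this parameter by an approximate
analytical prescription. Reference~\cite{Ghosh} used post-Newtonian (PN) theory
to argue that, for a single spin, the azimuth shifts only the phase of the
antisymmetric part of the quadrupole. Both rely on a model for the azimuthal
dependence. In related work, Ref.~\cite{Keith} learned equations of motion from
whole waveforms, and Refs.~\cite{Nee,Maurya} simplified eccentric surrogates by
using the radial phase as the independent variable.

In this paper, we show that the azimuthal dependence can be measured from
neighboring orbits of the same simulation, for two generic spins and with no
model for its form. We construct fits that reach a relative error $e^{-L}$ with
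\begin{equation}
 N\asymp L^6+\eps L^7
 \label{eq:law}
\end{equation}
simulations, where $\eps$ is the adiabatic parameter of the inspiral and
$\asymp$ denotes equality up to constant factors. We prove that
Eq.~\eqref{eq:law} is optimal under the assumptions of Sec.~\ref{sec:prelims},
and that fitting one node at a time requires $N\gtrsim L^7$, whatever basis or
regression method is used. The saving is a factor of order $\min(L,1/\eps)$.
The tools come from averaging theory~\cite{Neishtadt,Calvo,GV1,GV2} and
polynomial approximation~\cite{Siciak,Dubiner,Jetter,Mhaskar}.

Section~\ref{sec:prelims} fixes the notation and assumptions.
Section~\ref{sec:sims} describes how to choose the simulations and what can be
extracted from each. Section~\ref{sec:sur} constructs the surrogate, and
Sec.~\ref{sec:results} compares its training cost with that of existing fits.
We conclude in Sec.~\ref{sec:conclusion}. The longer proofs are in
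Apps.~\ref{app:cover}--\ref{app:lower}.

\section{Preliminaries and notation}
\label{sec:prelims}

We use the frames of Ref.~\cite{Varma}. The $z$ axis of the coprecessing
frame~\cite{BoyleFrame} follows the dominant direction of emission. A further
rotation about this axis by the orbital phase $\phi$ gives the coorbital frame.
The parameters of the binary at a given moment are
\begin{equation}
 \bLambda=(x,\bchi_1,\bchi_2),\qquad x=\ln q,
\end{equation}
with the spins in the coorbital frame. They range over
\begin{equation}
 K=\{0\leq x\leq x_{\mathrm{max}},\ |\bchi_{1,2}|\leq\chimax\}.
\end{equation}

The progress of the inspiral is labeled by a variable $\tau$, which we take to
be a rescaled logarithm of the orbit-averaged frequency. Unlike the time to
merger, this is a local property of the binary. The state is
$U=(\tau,\bLambda)$. We wish to model the band $0\leq\tau\leq A$, using
simulations that cover
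\begin{equation}
 \cD=[-1,A+1]\times K.
\end{equation}
States are measured with $\|U\|=\max(|\tau|,|x|,|\bchi_1|,|\bchi_2|)$, also for
complex $U$.

Let $R_\beta$ rotate both spins about $z$ by an angle $\beta$, leaving $\tau$
and $x$ fixed. The state in the coprecessing frame is $u=R_\phi U$, and it obeys
\begin{equation}
 \frac{du}{d\phi}=f(u,\phi)\equiv R_\phi F(R_{-\phi}u).
 \label{eq:eom}
\end{equation}
The components of $F$ are $F_\tau=d\tau/d\phi$, $F_x=0$, and
$\dot{\bchi}^{\mathrm{coorb}}_{1,2}/\omega$. Here $\omega=d\phi/dt$, and
$\dot{\bchi}^{\mathrm{coorb}}_{1,2}$ are the derivatives of the coprecessing
spins expressed in the coorbital frame. No orbit average is taken in
Eq.~\eqref{eq:eom}.

A \emph{data piece} $y(U)$ is any real quantity to be fitted. The data pieces
are the components of $F$, the frequency $\omega$, the angular velocity
$\Omega_{x,y}$ of the coprecessing frame, and the real and imaginary parts of
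the coorbital modes $h_{\ell0}$ and
$h^\pm_{\ell m}=(h_{\ell m}\pm h^*_{\ell,-m})/2$.

Reflection through the orbital plane acts on the spins as $R_\pi$ and sends
$h_{\ell m}$ to $(-1)^\ell h^*_{\ell,-m}$~\cite{BoyleParity}. Therefore
\begin{equation}
 F(R_\pi U)=R_\pi F(U),\qquad y(R_\pi U)=\varpi\,y(U),
 \label{eq:parity}
\end{equation}
with a known sign $\varpi=\pm1$ for each data piece. (See Ref.~\cite{Estelles}
for tests of this symmetry in current models.) It follows that $f$ has period
$\pi$ in $\phi$.

In addition to Eq.~\eqref{eq:parity}, we make three assumptions, with constants
$\rho,B>0$ and $0<a,\eps\leq1$.
\begin{enumerate}
\item[A1.] $F$ and $y$ extend holomorphically to all complex states within
distance $\rho$ of $\cD$. There, $\|F\|\leq\eps$ and $|y|\leq B$.
\item[A2.] $F_\tau\geq a\eps$ on $\cD$.
\item[A3.] The spin magnitudes are constant along an inspiral.
\end{enumerate}
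Below, $C$, $c$ and $\kappa$ are positive constants that depend only on $\rho$,
$a$, $A$ and $K$. In particular, they do not depend on $\eps$.

These assumptions hold for PN inspirals of the TaylorT4 type (see, e.g.,
Ref.~\cite{Ossokine}), with the frame tied to the orbit and horizon absorption
neglected. The right-hand sides are then polynomials in the velocity $v$, in
$\ln v$, in the mass fractions and in the spins. The spins precess by $O(v^2)$
per radian, while $d\ln v/d\phi=(32/5)\eta v^5[1+O(v^2)]$ with
$\eta=q/(1+q)^2$. Choosing $\tau=v_0^{-3}\ln(v/v_0)$ gives A1--A3 with
$\eps=O(v_0^2)$ for small $v_0$. A fixed $A$ then corresponds to a bounded
number of precession cycles and to of order $1/\eps$ orbits. For solutions of
the full Einstein equations, A1--A3 are hypotheses.

\section{Training simulations}
\label{sec:sims}

\subsection{Parameter space coverage}

Polynomials can vary fastest near the boundary of $K$, so we measure coverage
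with a distance of the kind introduced in Ref.~\cite{Dubiner}. Write
$x=x_{\mathrm{max}}(1+\cos\vartheta)/2$ with $0\leq\vartheta\leq\pi$, and lift
each spin to the unit three-sphere,
\begin{equation}
 \bm{\xi}_i=\Big(\bchi_i/\chimax,\ \sqrt{1-|\bchi_i|^2/\chimax^2}\Big).
 \label{eq:lift}
\end{equation}
The distance $d(U,U')$ is the largest of $|\tau-\tau'|$,
$|\vartheta-\vartheta'|$, and the two arc lengths between $\bm{\xi}_i$ and
$\bm{\xi}_i'$.

Every point of $K$ is a rotation $R_\gamma$ of a point in the six-dimensional
slice $\chi_{1y}=0$. Given a resolution $h$, we choose at most $Ch^{-6}$ points
that come within distance $h$ of every point of this slice. We rotate each of
them by the angles $2\pi l/J$, where
\begin{equation}
 J=\lceil\eps/h\rceil,\qquad l=0,\dots,J-1.
 \label{eq:J}
\end{equation}
These are the initial parameters at $\tau=-1$, and each binary is evolved to
$\tau=A+1$. The number of simulations is
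\begin{equation}
 N\leq Ch^{-6}(1+\eps/h).
 \label{eq:N}
\end{equation}
Note that for $h\geq\eps$ the initial azimuth is not sampled at all.

\begin{proposition}
\label{prop:cover}
For $h\leq c$, these inspirals pass within distance $d\leq Ch$ of every point
of $[-\frac12,A+\frac12]\times K$.
\end{proposition}

The reason is that an inspiral traces a helix in the space of states, with a
pitch of order $\eps$. The proof, in App.~\ref{app:cover}, shows that
precession does not open gaps between the helices. The choice of simulations
requires no knowledge of $F$ beyond the value of $\eps$.

\subsection{Data extracted from one simulation}
\label{sec:strobe}

A single helix can be converted into a circle of training points at one node.
Let the simulation reach the node $\tau_*$ at phase $\phi_*$. Choose an offset
$\beta\in[0,\pi)$ and an integer $n\geq1$, and set $\sigma=\phi_*-\beta$. We
take $2n$ samples half an orbit apart and reflect every other one:
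\begin{equation}
 U_j=R_{j\pi}U(\sigma+j\pi),\qquad y_j=\varpi^j\,y\big(U(\sigma+j\pi)\big),
 \label{eq:samples}
\end{equation}
for $j=-n+1,\dots,n$. With $\lambda_j(s)$ the Lagrange polynomials for these
integer nodes, define
\begin{equation}
 \tilde U=\sum_j\lambda_j(s)U_j,\qquad \tilde y=\sum_j\lambda_j(s)y_j.
 \label{eq:interp}
\end{equation}
The samples $j=0$ and $j=1$ bracket $\tau_*$, so we can choose $s\in[0,1]$ such
that $\tilde U$ has $\tau=\tau_*$. Offsets $\beta\in[\pi,2\pi)$ are obtained
from these by Eq.~\eqref{eq:parity}.

\begin{theorem}
\label{thm:strobe}
Let $n\leq\rho/(5e\eps)$, and let the simulation remain in $\cD$ for
$|\phi-\phi_*|\leq n\pi$. Then, for every $\beta$,
\begin{gather}
 \|\tilde U-R_\beta U(\phi_*)\|\leq16\eps,
 \label{eq:location}\\
 |\tilde y-y(\tilde U)|\leq(3+\ln n)\,B\left(\frac{5n\eps}{\rho}\right)^{2n}.
 \label{eq:ongraph}
\end{gather}
\end{theorem}

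For the largest allowed $n$, the error~\eqref{eq:ongraph} is exponentially
small in $1/\eps$. The point $\tilde U$ lies only approximately on the rotated
circle, but its position is known, and $\tilde y$ is the value \emph{at that
position}. The displacement in Eq.~\eqref{eq:location} is therefore not an
error in the training data. Errors in the samples are amplified in
Eq.~\eqref{eq:interp} by at most $2+\ln n$. The proof is given in
App.~\ref{app:strobe}.

The pairs $(\tilde U,\tilde y)$ can be passed to any existing fitting code. They
retain the mode asymmetries, the nutation and the effects of both spins.

\section{Waveform surrogate}
\label{sec:sur}

\subsection{Parametric fits}

The interpolation above has an error floor set by $\eps$. To reach any
accuracy, we fit the recorded states directly. For a node $\tau_*\in[0,A]$ and
a degree $p\geq1$, let $z=\tau-\tau_*$ and
\begin{equation}
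 W(z)=(1-z^2)^{10p},\qquad |z|\leq1.
\end{equation}
Let $(U_k,y_k)$ be the recorded samples with $|z_k|\leq1$, taken from all the
simulations. Among polynomials of total degree at most $p$ in $(z,\bLambda)$,
choose $\hat P$ to minimize
\begin{equation}
 \max_k\,W(z_k)\,|y_k-\hat P(z_k,\bLambda_k)|.
 \label{eq:fit}
\end{equation}
This is a linear program. The fit at the node is
$\hat y(\bLambda)=\hat P(0,\bLambda)$, an ordinary polynomial in the seven
parameters.

\begin{theorem}
\label{thm:fit}
Suppose that the samples come within $d\leq1/(84p)$ of every state in $\cD$
with $|z|\leq\frac12$, and that $|y_k-y(U_k)|\leq\nu$. Then
\begin{equation}
 \max_{\bLambda\in K}|\hat y(\bLambda)-y(\tau_*,\bLambda)|
 \leq CBe^{-\kappa p}+4\nu.
 \label{eq:fiterr}
\end{equation}
\end{theorem}

The coverage condition can be checked on any catalog, however it was chosen.
Note also that the amplification of the NR error $\nu$ does not grow with $p$.

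\emph{Proof.} We first show that the samples control every weighted polynomial,
following the norming-set method of Ref.~\cite{Jetter}. Let $Q\neq0$ have
degree at most $p$, let $G=WQ$, and let $S$ be the maximum of $|G|$ on
$[-1,1]\times K$.

The weight confines this maximum to the interior in $z$
(cf.~Ref.~\cite{Mhaskar}). On $|z|\leq\frac14$ we have
$|Q|\leq(16/15)^{10p}S$. Chebyshev's inequality bounds $|Q|$ on $|z|\leq1$ by
$T_p(4)\leq8^p$ times this value. Hence, for $|z|\geq\frac12$,
\begin{equation}
 |G|\leq\left(\tfrac34\right)^{10p}8^p\left(\tfrac{16}{15}\right)^{10p}S
 =\left(8\times0.8^{10}\right)^pS<S.
\end{equation}
The maximum is thus attained at $|z|<\frac12$, and there is a sample within
$d\leq1/(84p)$ of it.

Write $z=\cos\psi$. The two points differ in $\psi$ by at most $2d$, because
both have $|z|\leq\frac34$. Join them by a path that moves at constant speed in
$\psi$, in $\vartheta$, and along great circles in $\bm{\xi}_1$ and
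$\bm{\xi}_2$, with parameter running from $0$ to $1$. Since $G$ has degree at
most $21p$, along this path it is a sum of exponentials with real frequencies
of modulus at most $42pd$. It is bounded by $S$ for all real values of the path
parameter. Bernstein's inequality~\cite{Boas} bounds its derivative by
$42pdS\leq S/2$. Therefore
\begin{equation}
 S\leq2\max_k|G(z_k,\bLambda_k)|.
 \label{eq:norming}
\end{equation}

We now use the Bernstein--Walsh--Siciak theorem~\cite{Siciak,Levenberg}: a
function that is holomorphic and bounded by $B$ in the complex
$\rho$-neighborhood of a real convex body is approximated on that body, by a
polynomial $P$ of degree $p$, with error $E\leq CBe^{-\kappa p}$. The constants
depend only on the body and on $\rho$. For this $P$, the
objective~\eqref{eq:fit} is at most $E+\nu$, so the same is true for $\hat P$.
Equation~\eqref{eq:norming} with $Q=\hat P-P$ gives
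$W|\hat P-P|\leq4(E+\nu)$ everywhere. At $z=0$, where $W=1$, we obtain
$|\hat y-y|\leq5E+4\nu$. \hfill$\square$

\subsection{Surrogate evaluation}
\label{sec:eval}

We place $p+1$ nodes at the Chebyshev points of $[0,A]$ and interpolate the fits
in $\tau$. By A1 this interpolation converges exponentially, and it amplifies
the errors at the nodes by $O(\ln p)$. For exact data, each piece is then known
on $[0,A]\times K$ with an error $\delta\leq Ce^{-\kappa p}$ relative to its
bound in A1, after reducing $\kappa$.

Given the initial state, we integrate Eq.~\eqref{eq:eom} with the fitted $F$.
Before a fit is evaluated, its argument is projected to the nearest point of
$[0,A]\times K$. This projection does not increase the distance to the true
state. By Cauchy's estimate, $F$ has Lipschitz constant $\eps/\rho$ on $\cD$.
The error $e(\phi)$ in the state therefore obeys
$e'\leq C\eps\delta+\eps e/\rho$. The band lasts at most $A/(a\eps)$ radians, so
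$e\leq C\delta$ throughout.

The time and the orientation of the coprecessing frame follow by integrating
$1/\omega$ and $\Omega_{x,y}/\omega$ in $\phi$. Suppose that $\omega_0/\omega$,
$\omega/\omega_0$ and $\Omega_{x,y}/\omega$ satisfy A1 with bounds of order one,
for some reference frequency $\omega_0$. The integrands then have errors
$O(\delta)$ over a range $O(1/\eps)$. The orientation and $\omega_0t$ thus have
errors $O(\delta/\eps)$. The inertial-frame modes have derivatives of order
their bound $B$ with respect to both quantities, so at equal times
\begin{equation}
 |\hat h_{\ell m}(t)-h_{\ell m}(t)|=O\big(Be^{-\kappa p}/\eps\big).
 \label{eq:strain}
\end{equation}
This holds for every binary in $K$.

\section{Results}
\label{sec:results}

\subsection{Number of simulations required}

By a \emph{method} we mean any deterministic procedure that chooses $N$
inspirals, possibly adaptively, reads their exact records, and returns an
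estimate of $y$ on $[0,A]\times K$. A \emph{single-node} method for $\tau_*$ uses
the values of $y$ only at $\tau=\tau_*$, and estimates $y$ there. This describes
the fits of Refs.~\cite{Blackman7d,Varma,v2}, with $\tau$ in place of their time
label.\footnote{In the examples used for the lower bounds we may take $\omega$
constant. Nodes in time and nodes in $\tau$ then coincide.} A method has
\emph{accuracy} $e^{-L}$ if its error is below $Be^{-L}$ for all $F$ and $y$
that satisfy Eq.~\eqref{eq:parity} and A1--A3.

\begin{theorem}
\label{thm:main}
For all $0<\eps\leq1$ and all $L\geq C$:
\begin{enumerate}
\item[(i)] The fits of Sec.~\ref{sec:sur} have accuracy $e^{-L}$ with
$N\leq C(L^6+\eps L^7)$.
\item[(ii)] Every method with this accuracy has $N\geq c(L^6+\eps L^7)$.
\item[(iii)] Every single-node method with this accuracy has $N\geq cL^7$.
\end{enumerate}
\end{theorem}

For (i), choose $p$ to be a sufficiently large multiple of $L$, and take $h$ to
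be a sufficiently small multiple of $1/p$. Record each simulation at phase
intervals of at most $h$. Proposition~\ref{prop:cover} then supplies the
coverage required by Theorem~\ref{thm:fit} at all nodes at once, and
Eq.~\eqref{eq:N} gives the count. Parts (ii) and (iii) are proved in
App.~\ref{app:lower}.

There are two regimes. For $L\lesssim1/\eps$, the inspiral costs as much to
model as a six-dimensional problem. At higher accuracy the seventh dimension
reappears, but a saving of order $1/\eps$ remains.

\subsection{Counts for a fixed basis}

Theorem~\ref{thm:main} leaves the constants unspecified. We can obtain exact
numbers by asking how many simulations determine a function in a given space
$V$ of polynomials, in the spirit of the spin expansion of Ref.~\cite{BKN}. We
work in the limit $\eps\to0$, where Theorem~\ref{thm:strobe} gives the values on
an exact circle $R_\beta\bLambda$.

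Decompose a polynomial as $Q=\sum_kQ_k$, where
$Q_k(R_\beta\bLambda)=e^{ik\beta}Q_k(\bLambda)$, and let $V_k$ be the complex
span of the $Q_k$ with $Q\in V$. The polynomial vanishes on a circle exactly
when every $Q_k$ vanishes at one point of that circle. A space of polynomials of
dimension $D$ is determined by $D$ generic points. Hence $\max_k\dim V_k$
generic simulations suffice. If $V$ is invariant under $R_\beta$, this number is
also necessary. Sufficiency is a rank condition, so it persists for small
$\eps>0$.

Let $V$ consist of all polynomials of total degree at most $p$. It carries a
representation of $SO(3)$, so $k=0$ has the largest multiplicity. Put
$\zeta_i=\chi_{ix}+i\chi_{iy}$. A monomial with $k=0$ has equal degrees $j$ in
$(\zeta_1,\zeta_2)$ and in $(\bar\zeta_1,\bar\zeta_2)$, which leaves degree
$p-2j$ for $(x,\chi_{1z},\chi_{2z})$. The number of simulations is therefore
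\begin{equation}
 N_{\circ}(p)=\sum_{j=0}^{\lfloor p/2\rfloor}(j+1)^2\binom{p-2j+3}{3}.
 \label{eq:count}
\end{equation}
A single-node fit needs $\binom{p+7}{7}$. If it imposes Eq.~\eqref{eq:parity},
an even data piece needs $\frac12\big[\binom{p+7}{7}+\binom{p/2+3}{3}\big]$,
where the second term is absent for odd $p$. Table~\ref{tab:counts} compares
these numbers. A generic catalog of 1528 simulations determines degree five by
single-node fitting, degree six with reflection symmetry, and degree eight with
the present method.

\begin{table}[t]
\caption{Number of generic simulations that determine an even data piece of
total degree $p$. The last column holds in the adiabatic limit. These counts
ensure uniqueness; a well-conditioned fit needs some oversampling.}
\label{tab:counts}
\begin{ruledtabular}
\begin{tabular}{cccc}
$p$ & Single node & With reflection & Eq.~\eqref{eq:count}\\
\hline
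4 & 330 & 170 & 84\\
5 & 792 & 396 & 172\\
6 & 1716 & 868 & 330\\
7 & 3432 & 1716 & 588\\
8 & 6435 & 3235 & 1001\\
\end{tabular}
\end{ruledtabular}
\end{table}

The same argument applies to the basis from which NRSur7dq4 selects up to 100
terms per fit~\cite{Varma}. This basis is cubic in $\ln q$ and quadratic in each
of six spin variables. It has $4\times3^6=2916$ elements, more than the number
of simulations, and 1476 of them are even. Three of the variables are invariant
under $R_\beta$ and contribute a factor of 36. For each spin, the monomials
$\chi_x^i\chi_y^j$ with $i,j\leq2$ contain $d_m=3,2,1,1,1$ independent terms of
harmonic $m$, for $|m|=0,\dots,4$. Thus
\begin{equation}
 \dim V_k\leq36\sum_md_md_{k-m}\leq36\sum_md_m^2=828,
\end{equation}
and 828 generic simulations determine the entire basis.

\subsection{Interpolation error at realistic frequencies}

The bound~\eqref{eq:ongraph} is conservative. To indicate the size of the error
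in the NR band, we consider leading-order spin-orbit precession at fixed
$v$~\cite{Apostolatos}. This is an illustration, not a test against NR.

Over half an orbit, the coprecessing spins rotate about $z$ by
\begin{equation}
 \theta_1=\pi\Big(2+\frac{3}{2q}\Big)\eta v^2,\qquad
 \theta_2=\pi\Big(2+\frac{3q}{2}\Big)\eta v^2.
\end{equation}
Terms of $y$ that are linear in the spins are reproduced exactly by
Eq.~\eqref{eq:interp}. For the others we use the Lagrange remainder,
\begin{equation}
 \Big|\sum_j\lambda_j(s)e^{ij\theta}-e^{is\theta}\Big|
 \leq r(\theta)\equiv\binom{2n}{n}\Big(\frac{\theta}{4}\Big)^{2n}.
\end{equation}
A quadratic monomial in $\zeta_i$ and $\bar\zeta_i$ then has a relative error of
at most $r(2\theta_2)+2r(\theta_2)+r(\theta_2)^2$. For $q=4$ and $v^2=0.1$, we
have $\theta_2\approx0.40$. The error is below $1.4\times10^{-3}$ with three
orbits of data ($n=3$) and below $2\times10^{-4}$ with four. These errors are
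relative to the quadratic terms, which are themselves small corrections.

\section{Conclusion}
\label{sec:conclusion}

We have presented a method for fitting precessing BBH inspirals that uses the
orbital motion to sample the spin azimuth. Under A1--A3 it needs of order
$L^6+\eps L^7$ simulations, which is optimal, whereas the single-node fits of
current NR surrogates need of order $L^7$. The fits have a worst-case error
bound over the whole parameter range. We have also given an interpolation
formula through which existing codes can use the additional data.

We have not trained a model, and so we do not claim a measured reduction in
mismatch relative to NRSur7dq4 or NRSur7dq4v2. The constants in
Proposition~\ref{prop:cover} grow exponentially with $A$, so
Theorem~\ref{thm:main} establishes a scaling law and does not predict the error
of a particular catalog. The method also does not reduce the number of
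\emph{mergers} needed for the ringdown and the remnant properties, since each
simulation merges at only one azimuth.

\subsection{Future work}

Equation~\eqref{eq:interp} can be tested on existing simulations, by omitting a
sample and predicting it from its neighbors. For future catalogs, our results
suggest combining a small set of long simulations with a larger set of short
ones that cover the merger. The two parts could be joined as in Ref.~\cite{v2}.

Our lower bound is a worst case over A1--A3, and it uses spins that do not
precess. Over many precession cycles, a real binary also samples the relative
azimuth of its two spins. This may remove a second dimension, although the
slow relative precession near equal masses would need separate treatment.

\appendix

\section{Coverage by the training inspirals}
\label{app:cover}

In this Appendix we prove Proposition~\ref{prop:cover}. Let $U_*$ be the target
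state. By A2 and A3, we can follow its inspiral $u(\phi)$ backward within $\cD$
to $\tau=-1$, where we set $\phi=0$. The target is reached at some
$\phi_*\leq(A+2)/(a\eps)$, and $U_*=R_{-\phi_*}u(\phi_*)$.

There are an angle $\gamma$ and a chosen point $\bLambda'$ of the slice such
that $u(0)$ is within distance $h$ of $(-1,R_\gamma\bLambda')$. One of the
simulations starts at $R_{\gamma+\beta}\bLambda'$ with $0\leq\beta\leq2\pi/J$.
By Eq.~\eqref{eq:J},
\begin{equation}
 \eps\beta\leq2\pi h.
 \label{eq:epsbeta}
\end{equation}
Let $U'(\phi)$ be its coorbital state, and set
$w(\phi)=R_{\phi-\beta}U'(\phi)$. Then
\begin{equation}
 \frac{dw}{d\phi}=f(w,\phi-\beta),\qquad \|w(0)-u(0)\|\leq Ch.
\end{equation}

The effect of the phase shift does not accumulate. Define
\begin{align}
 g(u,\phi)&=\int_0^\phi[f(u,\psi)-f(u,\psi-\beta)]\,d\psi\nonumber\\
 &=\int_{\phi-\beta}^{\phi}f(u,\psi)\,d\psi-\int_{-\beta}^{0}f(u,\psi)\,d\psi.
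\end{align}
We have $\|g\|\leq2\eps\beta$ on the complex neighborhood of $\cD$, and hence
$\|\partial_ug\|\leq2\eps\beta/\rho$ on $\cD$. Differentiating
$g(u(\psi),\psi)$ along the inspiral and integrating gives
\begin{equation}
 \Big\|\int_0^\phi\big[f(u(\psi),\psi)-f(u(\psi),\psi-\beta)\big]d\psi\Big\|
 \leq2\eps\beta(1+b),
\end{equation}
where $b=(A+2)/(a\rho)\geq\eps\phi_*/\rho$. The remaining difference between the
equations for $u$ and $w$ is at most $(\eps/\rho)\|u-w\|$. Gronwall's inequality
and Eq.~\eqref{eq:epsbeta} give
\begin{equation}
 \|u-w\|\leq[Ch+4\pi h(1+b)]e^{b}
\end{equation}
for $0\leq\phi\leq\phi_*$. For small $h$ this also ensures that $w$ stays in
$\cD$ up to $\phi_*+\beta$.

We now read the simulation at the later phase $\phi_*+\beta$, where
$U'(\phi_*+\beta)=R_{-\phi_*}w(\phi_*+\beta)$. During the extra interval, $w$
moves by at most $\eps\beta\leq2\pi h$. Therefore
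$\|U'(\phi_*+\beta)-U_*\|\leq Ch$.

It remains to pass from the norm to the distance $d$. The angle $\vartheta$ and
the fourth components of $\bm{\xi}_i$ are constant along each inspiral, so they
still differ by at most $h$. The other components of $\bm{\xi}_i$ differ by at
most $Ch$. An arc is at most $\pi/2$ times its chord, which gives $d\leq Ch$.
\hfill$\square$

\section{Error of the half-orbit interpolation}
\label{app:strobe}

Here we prove Theorem~\ref{thm:strobe}. The device of scaling the perturbation
by a complex parameter and applying the Schwarz lemma is that of Gelfreich and
Vieiro~\cite{GV2}, who used it to approximate near-identity maps by flows.

We first bound the weights for $0\leq s\leq1$. The nodal polynomial has modulus
\begin{equation}
 \prod_{k=0}^{n-1}(k+s)(k+1-s)\leq s(1-s)\prod_{k=1}^{n-1}(k+\tfrac12)^2.
\end{equation}
The denominator of $\lambda_j$ has modulus
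$(n-1+j)!\,(n-j)!\geq\prod_{k=1}^{n-1}k(k+1)$. Since
$\prod_k[1+1/(4k(k+1))]\leq e^{1/4}$, we find
$|\lambda_j(s)|\leq e^{1/4}s(1-s)/|s-j|$. Summing over $j$ gives
\begin{equation}
 \sum_j|\lambda_j|\leq2+\ln n,\qquad \sum_j|j||\lambda_j|\leq e^{1/4}n.
 \label{eq:weights}
\end{equation}

Let $w(\theta;\mu)$ solve
\begin{equation}
 \frac{dw}{d\theta}=\mu f(w,\theta),\qquad w(0;\mu)=U_0,
\end{equation}
for complex $\mu$. At $\mu=1$ the solution is $R_\theta U(\sigma+\theta)$. Thus
$U_j=w(j\pi;1)$, and $y_j=y(U_j)$ by Eq.~\eqref{eq:parity}. Set
\begin{equation}
 \mu_n=\frac{\rho}{5n\eps}\geq e.
\end{equation}
For $|\mu|\leq\mu_n$ and $|\theta|\leq n\pi$, the solution stays within
$\pi\rho/5$ of $U_0$ and is holomorphic in $\mu$. By Eq.~\eqref{eq:weights}, the
interpolant $\tilde U_n(\mu)=\sum_j\lambda_j(s)w(j\pi;\mu)$ stays within
$\pi e^{1/4}\rho/5<\rho$ of $U_0$. Consequently
\begin{equation}
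 \mathcal{E}(\mu)=\sum_j\lambda_j(s)\,y\big(w(j\pi;\mu)\big)
 -y\big(\tilde U_n(\mu)\big)
\end{equation}
is holomorphic on $|\mu|\leq\mu_n$ and bounded there by $(3+\ln n)B$.

We claim that $\mathcal{E}=O(\mu^{2n})$. Since $f$ has period $\pi$, the points
$w(j\pi;\mu)$ are the iterates of one map $\Pi_\mu=\mathrm{id}+O(\mu)$. The
operator $\Delta G=G\circ\Pi_\mu-G$ raises the order in $\mu$. For every integer
$j$ we have, as formal power series,
\begin{equation}
 G\circ\Pi_\mu^j=\sum_{k\geq0}\binom{j}{k}\Delta^kG.
\end{equation}
The coefficient of $\mu^k$ is therefore a polynomial in $j$ of degree at most
$k$. Let $X(s)$ and $Y(s)$ be these series for $G=\mathrm{id}$ and $G=y$,
evaluated at $U_0$, with $j$ replaced by $s$. The identity $Y(s)=y(X(s))$ holds
at all integers. Both sides have polynomial coefficients, so it holds for all
$s$. Interpolation on $2n$ nodes is exact through degree $2n-1$, so the two
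interpolants agree with $X(s)$ and $Y(s)$ up to $O(\mu^{2n})$. This proves the
claim. The Schwarz lemma gives
$|\mathcal{E}(1)|\leq(3+\ln n)B\mu_n^{-2n}$, which is Eq.~\eqref{eq:ongraph}.

To locate $\tilde U$, compare successive orders at the same $s$. For
$1\leq m<n$, the difference $\tilde U_{m+1}-\tilde U_m$ is $O(\mu^{2m})$ and is
bounded by $2\rho$ on $|\mu|\leq\mu_{m+1}$. At $\mu=1$ it is therefore at most
\begin{equation}
 2\rho\,\mu_{m+1}^{-2m}\leq10(m+1)\,\eps\,e^{1-2m}.
\end{equation}
The sum over $m$ is less than $9.2\eps$. The linear interpolant $\tilde U_1$ is
within $\pi\eps$ of $U_0$. Finally,
$U_0-R_\beta U(\phi_*)=R_{-\sigma}[u(\sigma)-u(\phi_*)]$ has norm at most
$\pi\eps$. Adding the three contributions gives Eq.~\eqref{eq:location}.
\hfill$\square$

\section{Lower bounds}
\label{app:lower}

We prove parts (ii) and (iii) of Theorem~\ref{thm:main} by constructing data
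pieces that a small catalog cannot distinguish from zero. Take $F_\tau=a\eps$
and let the other components of $F$ vanish. This satisfies A1--A3. The
coprecessing spins are constant, so
\begin{equation}
 \bm{I}(U)=R_{\tau/(a\eps)}\bLambda\in K
\end{equation}
is constant along every inspiral.

For integers $m\geq1$ and $0\leq k_0\leq m$, consider the monomials
\begin{equation}
 x^{i_1}\chi_{1z}^{i_2}\chi_{2z}^{i_3}\,
 \zeta_2^{i_4}\bar\zeta_2^{i_5}\,\bar\zeta_1^{i_6}\,\zeta_1^{k+i_5+i_6-i_4},
 \label{eq:monomials}
\end{equation}
with $0\leq i_1,\dots,i_5\leq m$, $2m\leq i_6\leq3m$, and $k$ even with
$|k|\leq k_0$. They are distinct, have harmonic $k$, and have degree at most
$13m$. Their number is at least
\begin{equation}
 D=(m+1)^6\max(1,k_0).
\end{equation}
Given $N<D$ points of $K$, some nonzero combination of them vanishes at all the
points. Taking its real or imaginary part and normalizing, we obtain a real
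polynomial $Q$ that vanishes at these points, is even under $R_\pi$, has
harmonics $|k|\leq k_0$, and has $\max_K|Q|=1$.

Each harmonic $Q_k$ is a weighted average of rotations of $Q$, so $|Q_k|\leq1$
on $K$. Since $K$ contains a cube, Chebyshev's inequality in each variable gives
$|Q_k|\leq e^{Cm}$ on the complex $\rho$-neighborhood of $K$.

For (ii), take $k_0=\lfloor\eps m\rfloor$, so that
$D\geq(m+1)^6(1+\eps m)/3$. Run the method on $y=0$. If $N<D$, choose $Q$ to
vanish at the values of $\bm{I}$ on the $N$ inspirals that the method requests.
The function
\begin{equation}
 Q(\bm{I}(U))=\sum_{|k|\leq k_0}e^{ik\tau/(a\eps)}Q_k(\bLambda)
\end{equation}
vanishes along all of them. On the complex neighborhood of $\cD$ it is bounded
by $(2m+1)e^{\rho m/a}e^{Cm}\leq e^{\Gamma m}$, where $\Gamma$ does not depend
on $\eps$ or $m$. Both
\begin{equation}
 y_\pm=\pm Be^{-\Gamma m}Q(\bm{I}(U))
\end{equation}
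therefore satisfy A1 and Eq.~\eqref{eq:parity}. They produce the same requests
and the same records as $y=0$. The method returns the same estimate for both,
and so errs by at least $Be^{-\Gamma m}$ on one of them. With
$m=\lfloor L/\Gamma\rfloor$, accuracy $e^{-L}$ is impossible unless
$N\geq D\geq c(L^6+\eps L^7)$.

For (iii), take $k_0=m$, so that $D\geq m^7$. Choose $Q$ to vanish at the $N$
values of $\bLambda$ at the node $\tau_*$, and set
$y_\pm=\pm Be^{-\Gamma m}Q(\bLambda)$. A single-node method cannot distinguish
these two functions, and the same argument gives $N\geq cL^7$.
\hfill$\square$

\end{document}
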